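\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\OI}{\mathrm{OI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
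\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}

\title[Existence of width-wise minimal resolutions]{Existence of Width-wise Minimal Resolutions over Polynomial OI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fieldsteel and Nagel constructed width-wise minimal flat resolutions of $\OI$-ideals generated in one width and one degree by a squarefree strongly stable ideal or a Ferrers ideal. We investigate how far this result extends. A monomial $\OI$-ideal has a width-wise minimal \emph{free} resolution if and only if it is generated by monomials that involve every column. Width-wise minimal \emph{flat} resolutions exist for all modules with linear resolutions, for all ideals generated by squarefree stable ideals, and for all ideals generated by one monomial. They need not exist for two quadratic monomials or for a strongly stable ideal. In fact, no algorithm decides whether a squarefree monomial $\OI$-ideal has one. The same construction disproves the conjectures of Le, Nagel, Nguyen and R\"omer that regularity and projective dimension are eventually linear along $\mathrm{Inc}$-invariant chains.
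\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Modules over $\OI$-algebras, introduced by Nagel and R\"omer \cite{NR}, extend the $\FI$- and $\OI$-modules of \cite{CEF,SS} to coefficients that vary with the width. A module $\M$ over a polynomial $\OI$-algebra $\A$ packages a sequence of modules $\M(w)$ over polynomial rings $\A(w)$. It is natural to ask whether the minimal free resolutions of the $\M(w)$ can be packaged in the same way.

Fieldsteel and Nagel \cite{FN1} call such a package a \emph{width-wise minimal} resolution. Its terms are flat $\A$-modules, and in the best case they are free. They construct a flat one for every ideal generated in a single width by a squarefree strongly stable ideal or a Ferrers ideal whose generators all have the same degree \cite[Theorems 4.10 and 4.13]{FN1}. For the ideal generated by $x_1\cdots x_d$ in width $d$, it is free \cite[Corollary 4.11]{FN1}. Further free examples, including ideals of maximal minors, come from the Koszul and Buchsbaum--Eisenbud complexes of \cite{FN2}. The aim of this paper is to pass from such families to the general existence problem.

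For free resolutions of monomial ideals the problem has a simple answer. A width-wise minimal free resolution exists precisely when the ideal is generated by monomials that involve every column available in their width (see Theorem~\ref{thm:free}). The same criterion holds for all ideals that are homogeneous in each column. In particular, it covers generic minors of every size, in every characteristic.

For flat resolutions, we prove existence for every module whose components have $d$-linear resolutions, which includes both theorems of \cite{FN1} quoted above. We also prove it for ideals generated by squarefree stable ideals in any number of widths and degrees, and for ideals generated by one monomial (see Theorem~\ref{thm:flat}). Existence fails for the ideal generated by $x_1x_3$ and $x_2x_4$ in width $4$. It also fails for some ideals generated by a strongly stable ideal, the class that the method of \cite{FN1} does not reach (see Examples~\ref{ex:polygon} and \ref{ex:borel}).

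One would therefore like a test for flat resolutions comparable to the one for free resolutions. We show that there is none: whether a squarefree monomial $\OI$-ideal has a width-wise minimal flat resolution is algorithmically undecidable (see Theorem~\ref{thm:machine} and Corollary~\ref{cor:undecidable}).

The proof has a consequence for Betti tables. Le, Nagel, Nguyen and R\"omer conjectured that regularity and projective dimension are eventually linear functions along every $\mathrm{Inc}$-invariant chain of graded ideals in $c$ rows of variables \cite[Conjecture 1.1]{LNNR1}, \cite[Conjecture 1.3]{LNNR2}. Special cases are proved in \cite{Mu,LN,HNT,HHLNN}; see \cite{HKL} for a recent account. We show that both conjectures are false, already for quadratic monomials and $c=2$. Both invariants can even detect whether the width is prime (see Corollary~\ref{cor:LNNR} and Example~\ref{ex:zigzag}).

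Several of our tools are adapted from other settings. The decomposition by supports in Theorem~\ref{thm:free} is the mechanism behind the $\FI\sharp$-modules of \cite{CEF}. Proposition~\ref{prop:rigid} is a form of the familiar functoriality of linear resolutions (compare \cite{EG}). Lemma~\ref{lem:split} is a cancellation argument as in algebraic Morse theory \cite{Sk}, and we apply it to near-cones in the sense of \cite{BK}. In a fixed width, squarefree stable ideals were resolved in \cite{AHH}, and ideals generated by one monomial were shown to be Cohen--Macaulay in \cite{GN}. Encoding undecidable problems in homological invariants goes back at least to Anick \cite{An}, by a different construction.

Section~\ref{prelims} fixes notation. Free resolutions are treated in Section~\ref{free} and flat resolutions in Section~\ref{flat}. Section~\ref{obstruction} describes an obstruction, which we use in Section~\ref{undecidable} to prove undecidability.

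\section{Preliminaries}\label{prelims}

Throughout, $k$ is an arbitrary field. The objects of $\OI$ are the integers $w\geqslant 0$, called \emph{widths}. A morphism $w\to w'$ is a strictly increasing map $[w]\to[w']$. For $S\subseteq[w]$, let $\pi_S\colon |S|\to w$ be the morphism with image $S$. For $0\leqslant g\leqslant w$, let $\iota_g\colon w\to w+1$ be the morphism whose image misses $g+1$. We say that $\iota_g$ \emph{opens gap $g$}.

We work over a standard-graded noetherian polynomial $\OI$-algebra $\A=\operatorname{Sym}_\bullet(\V)$. Thus
\[
\A(w)=k[z_1,\ldots,z_b][x_{r,i}\mid r\in[c],\ i\in[w]],
\]
the space $\V(w)$ is spanned by the variables, and a morphism $\eps$ fixes each $z_j$ and sends $x_{r,i}$ to $x_{r,\eps(i)}$. We call $r$ the \emph{row} and $i$ the \emph{column} of $x_{r,i}$. If $b=0$ we write $\X_c$ for $\A$, and in $\X_1$ we omit the row index. The ideal generated by all variables is $\mm$.

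All modules are graded, and the modules to be resolved are finitely generated. Submodules of finitely generated $\A$-modules are finitely generated, so such modules have resolutions by finitely generated free modules \cite[Theorems 6.15 and 7.1]{NR}. Here \emph{free} means a direct sum of degree shifts of modules $\A\otimes_k\bF^{\OI,n}$, where $\bF^{\OI,n}(w)$ has the morphisms $n\to w$ as a $k$-basis.

\begin{defn}
A \emph{width-wise minimal flat resolution} of $\M$ is a complex of graded $\A$-modules $\Q_\bullet\to\M$ such that $\Q_\bullet(w)$ is a minimal free resolution of $\M(w)$ for every $w$. It is a \emph{width-wise minimal free resolution} if all $\Q_i$ are free.
\end{defn}

This agrees with the terminology of \cite{FN1} by \cite[Proposition 3.17]{FN1}. For an ideal $\Ib\subseteq\mm$, such a resolution of $\Ib$ amounts to one of $\A/\Ib$, obtained by appending $\A$.

The Koszul complexes $\K_\bullet(\M)=\bigwedge^\bullet\V\otimes_k\M$, with differential $\partial$, form a complex of $\OI$-modules over $k$. Its homology $\T_i(\M)$ satisfies $\T_i(\M)(w)=\Tor_i^{\A(w)}(\M(w),k)$. Suppose $\Q_\bullet\to\M$ is a resolution whose terms are free in each width. Then the usual double complex gives quasi-isomorphisms of complexes of $\OI$-modules
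\begin{equation}\label{eq:zigzag}
\K_\bullet(\M)\longleftarrow \operatorname{Tot}\K_\bullet(\Q_\bullet)\longrightarrow \Q_\bullet/\mm\Q_\bullet .
\end{equation}
Taking $\Q_\bullet$ free shows that $\T_i(\M)$ is finitely generated. If $\Q_\bullet$ is width-wise minimal, then $\Q_i/\mm\Q_i\cong\T_i(\M)$, so each $\Q_i$ is finitely generated by Nakayama's lemma.

We need two standard facts on monomial ideals \cite[Theorem 1.34 and Corollary 5.12]{MS}. First, let $\Ib\subseteq\X_1$ be a monomial ideal and identify sets with their indicator vectors. The part of $\K_\bullet(\Ib)(w)$ of multidegree $\alpha\in\mathbb N^w$ is the augmented chain complex of the simplicial complex
\[
\Gamma_\alpha=\{F\subseteq\operatorname{supp}\alpha\mid x^{\alpha-F}\in\Ib(w)\},
\]
with $F$ corresponding to $e_F\otimes x^{\alpha-F}$. Second, if $J\subseteq R$ is the Stanley--Reisner ideal of a complex $\Delta$, then Hochster's formula reads
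\begin{equation}\label{eq:hochster}
\beta_{i,j}(R/J)=\sum_{|W|=j}\dim_k\tH_{j-i-1}(\Delta|_W).
\end{equation}
All simplicial homology has coefficients in $k$.

\section{Width-wise minimal free resolutions}\label{free}

We start with an elementary criterion that applies to all modules.

\begin{lem}\label{lem:torfree}
An $\A$-module $\M$ has a width-wise minimal free resolution if and only if every $\T_i(\M)$ is a free $\OI$-module over $k$.
\end{lem}

\begin{proof}
Necessity follows from $\Q_i/\mm\Q_i\cong\T_i(\M)$. Conversely, lift a homogeneous basis of $\T_0(\M)=\M/\mm\M$ to $\M$. This gives a map $\Q_0\to\M$ from a free module that is an isomorphism modulo $\mm$, and hence a minimal free cover in each width. Its kernel $\mathbf N$ satisfies $\T_i(\mathbf N)\cong\T_{i+1}(\M)$ for all $i\geqslant0$, by the long exact sequence of Koszul homology. So the construction can be repeated.
\end{proof}

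For the ideals defined next, only $\T_0$ matters.

\begin{defn}
The \emph{support} of a monomial of $\A(w)$ is the set of columns it involves. An element of $\A(w)$ has \emph{full support} if each of its monomials has support $[w]$. An ideal is \emph{column-graded} if it is generated by \emph{column-homogeneous} elements, meaning homogeneous elements that are also homogeneous in the variables of each column.
\end{defn}

\begin{thm}\label{thm:free}
For a graded ideal $\Ib$ of $\A$, consider the following conditions:
\begin{enumerate}
\item[(i)] $\Ib$ is generated by homogeneous elements of full support.
\item[(ii)] $\Ib$ has a width-wise minimal free resolution.
\item[(iii)] $\Ib/\mm\Ib$ is a free $\OI$-module over $k$.
\end{enumerate}
Then \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)}. If $\Ib$ is column-graded, the three conditions are equivalent. In particular, a monomial ideal has a width-wise minimal free resolution if and only if all monomials in its minimal generating set have full support.
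\end{thm}

\begin{proof}
Assume (i). For $S\subseteq[w]$, let $\Ib(w)_S$ consist of the elements of $\Ib(w)$ all of whose monomials have support $S$. The space $\Ib(w)$ is spanned by products $u\cdot\eps(f)$, where $u$ is a monomial and $f$ is a generator of full support. Such a product lies in $\Ib(w)_S$, where $S$ is the union of the support of $u$ and the image of $\eps$. Moreover, it is the image under $\pi_S$ of a product of the same form. Hence
\[
\Ib(w)=\bigoplus_{S\subseteq[w]}\Ib(w)_S
\qquad\text{and}\qquad
\Ib(w)_S=\pi_S\big(\Ib(n)_{[n]}\big),\quad n=|S|.
\]
Define supports in the Koszul complex by counting the columns of the exterior factor as well. The differential preserves supports. Let $C^n_\bullet$ be the summand of $\K_\bullet(\Ib)(n)$ with support $[n]$. By the display, $\pi_S$ maps $C^n_\bullet$ isomorphically onto the summand of $\K_\bullet(\Ib)(w)$ with support $S$. Therefore
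\[
\K_\bullet(\Ib)\cong\bigoplus_{n\geqslant0}\bF^{\OI,n}\otimes_kC^n_\bullet
\qquad\text{and}\qquad
\T_i(\Ib)\cong\bigoplus_{n\geqslant0}\bF^{\OI,n}\otimes_kH_i(C^n_\bullet).
\]
Lemma~\ref{lem:torfree} now gives (ii). It also shows that (ii) implies (iii).

Finally, let $\Ib$ be column-graded and assume (iii). Let $\Ib'$ be generated by the column-homogeneous elements of $\Ib$ of full support. Suppose $\Ib'\ne\Ib$. Choose a column-homogeneous $f\in\Ib(w)\setminus\Ib'(w)$, first with $w$ minimal and then with minimal degree. Some column $j\in[w]$ does not occur in $f$. The morphisms $\iota_{j-1}$ and $\iota_j$ differ only at $j$, so $\iota_{j-1}(f)=\iota_j(f)$.

Write the class of $f$ in $\Ib/\mm\Ib$ as $\sum a_{\lambda,\pi}\,\pi(e_\lambda)$, where the $e_\lambda$ form a basis of this free module. If $j$ is in the image of $\pi$, then $j+1$ is in the image of $\iota_{j-1}\pi$. But $j+1$ is not in the image of $\iota_j$, so $a_{\lambda,\pi}=0$. Thus the class of $f$ comes from width $w-1$, that is,
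\[
f\in\iota_{j-1}(\Ib(w-1))+\mm\Ib(w).
\]
By our choice of $f$, the part of the right-hand side of degree $\deg f$ lies in $\Ib'$. This is a contradiction.
\end{proof}

\begin{example}
For $t\leqslant c$, the $t\times t$ minors of the matrices $(x_{r,i})$ form an ideal of $\X_c$ that is generated in width $t$ by elements of full support. So it has a width-wise minimal free resolution over every field. The case $t=c$ is treated in \cite{FN2}. The same conclusion holds for permanents. It also holds for sums and products of such ideals, because condition (i) is preserved by both operations.
\end{example}

\section{Constructing flat resolutions}\label{flat}

We use two constructions. The first applies when degrees leave no room for homotopies.

\begin{prop}\label{prop:rigid}
Suppose there are integers $d_0<d_1<\cdots$ such that each $\T_i(\M)$ is concentrated in degrees $j$ with $d_i\leqslant j<d_{i+1}$. Then $\M$ has a width-wise minimal flat resolution.
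\end{prop}

\begin{proof}
Choose a minimal free resolution $\Q_\bullet(w)$ of each $\M(w)$. For $\eps\colon w\to w'$, regard $\Q_\bullet(w')$ as a complex of $\A(w)$-modules through $\eps$. Then $\M(\eps)$ lifts to a degree-preserving chain map $\Q_\bullet(w)\to\Q_\bullet(w')$, uniquely up to homotopy. The module $\Q_i(w)$ is generated in degrees less than $d_{i+1}$, and $\Q_{i+1}(w')$ vanishes in these degrees. So all homotopies are zero and the lift is unique. Uniqueness forces the lifts to respect identities and composition.
\end{proof}

The second construction cancels part of a functorial resolution.

\begin{lem}\label{lem:split}
Suppose there are graded $\OI$-submodules $\U_i\subseteq\K_i(\M)$ over $k$ such that $\partial$ maps $\U_i$ isomorphically onto $\partial\K_i(\M)$ for all $i\geqslant0$. Then $\M$ has a width-wise minimal flat resolution.
\end{lem}

\begin{proof}
Tensor the Koszul resolution of $\A$ over $\A\otimes_k\A$ with $\M$. This gives a resolution $(\G_\bullet,D)$ of $\M$ with $\G_i=\A\otimes_k\K_i(\M)$ and $\G_\bullet/\mm\G_\bullet=\K_\bullet(\M)$. In each width, $\G_i$ is free, possibly of infinite rank, and its grading is bounded below. Define a subcomplex of $\A$-modules by
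\[
\bC_i=\A\otimes_k\U_i+D(\A\otimes_k\U_{i+1}).
\]
The map
\[
(\A\otimes_k\U_i)\oplus(\A\otimes_k\U_{i+1})\longrightarrow\G_i,\qquad (u,u')\mapsto u+Du',
\]
is injective modulo $\mm$, since $\partial$ is injective on $\U_i$ and on $\U_{i+1}$. By the graded Nakayama lemma, in each width it is injective with free cokernel. Hence $\bC_\bullet$ is exact, and $\Q_\bullet=\G_\bullet/\bC_\bullet$ is a free resolution of $\M$ in each width. Finally, $\Q_i/\mm\Q_i=\K_i(\M)/(\U_i+\partial\U_{i+1})$. The induced differential is zero because $\partial\K_i(\M)=\partial\U_i$.
\end{proof}

Write $x_S=\prod_{i\in S}x_i$. A proper squarefree monomial ideal $J\subseteq k[x_1,\ldots,x_w]$ is \emph{squarefree stable} \cite{AHH} if
\[
x_S\in J,\quad j<\max S,\quad j\notin S\qquad\Longrightarrow\qquad x_{(S\setminus\{\max S\})\cup\{j\}}\in J.
\]
Squarefree strongly stable ideals have this property, and it is preserved by sums. The next lemma extends \cite[Corollary 4.9]{FN1}.

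\begin{lem}\label{lem:stable}
If $\Ib\subseteq\X_1$ is generated by squarefree stable ideals in various widths, then every $\Ib(w)$ is squarefree stable.
\end{lem}

\begin{proof}
We may assume that $\Ib$ is generated by one squarefree stable ideal $J$ in width $w_0$. Then $x_S\in\Ib(w)$ if and only if there is a set $E\subseteq[w]$ of size $w_0$ with $x_{\pi_E^{-1}(S)}\in J$. Fix such $S$ and $E$. Let $s=\max S$, let $j<s$ with $j\notin S$, and put $S'=(S\setminus\{s\})\cup\{j\}$. If $s\notin E$, then the same $E$ shows that $x_{S'}\in\Ib(w)$.

Suppose $s\in E$. Let $j'$ be the least element of $E$ with $j'\geqslant j$ and $j'\notin S\setminus\{s\}$, so that $j'\leqslant s$. Put
\[
S''=(S\setminus\{s\})\cup\{j'\},\qquad E'=(E\setminus\{j'\})\cup\{j\}.
\]
Since $J$ is squarefree stable, $x_{\pi_E^{-1}(S'')}\in J$. Outside the interval $[j,j']$, the set $E'$ agrees with $E$ and $S'$ agrees with $S''$. Inside it, $E'$ and $E$ have the same number of elements, and these lie in $S'$ and $S''$, respectively. Hence $\pi_{E'}^{-1}(S')=\pi_E^{-1}(S'')$, and so $x_{S'}\in\Ib(w)$.
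\end{proof}

We can now prove our main existence result for flat resolutions.

\begin{thm}\label{thm:flat}
Each of the following has a width-wise minimal flat resolution:
\begin{enumerate}
\item[(i)] any $\A$-module $\M$ such that, for a fixed $d$, every nonzero $\M(w)$ has a $d$-linear resolution;
\item[(ii)] any ideal of $\X_1$ generated by squarefree stable ideals, in arbitrary widths and degrees;
\item[(iii)] any ideal of $\X_c$ generated by one monomial.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Proposition~\ref{prop:rigid} with $d_i=d+i$.

(ii) Call the ideal $\Ib$. For a nonzero multidegree $\alpha$, let $p=p(\alpha)$ be the largest index at which $\alpha$ takes its maximal value. We claim that
\begin{equation}\label{eq:nearcone}
F\in\Gamma_\alpha,\quad p\notin F,\quad j\in F\qquad\Longrightarrow\qquad (F\setminus\{j\})\cup\{p\}\in\Gamma_\alpha .
\end{equation}
If $\alpha_p\geqslant2$, then even $F\cup\{p\}$ is a face, because $\Ib(w)$ is squarefree. Otherwise $\alpha$ is squarefree and $p$ is the largest element of its support, so the claim follows from Lemma~\ref{lem:stable}.

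Let $\U_\bullet\subseteq\K_\bullet(\Ib)$ be spanned by the elements $e_F\otimes x^{\alpha-F}$ with $p(\alpha)\in F$. These spaces form $\OI$-submodules because $p(\eps\alpha)=\eps(p(\alpha))$. Fix $\alpha$ and compute in the chain complex of $\Gamma_\alpha$. The differential is injective on $\U_\bullet$, as one sees from the terms not containing $p$. If $F\in\Gamma_\alpha$ and $p\notin F$, then $e_p\wedge\partial e_F$ lies in $\U_\bullet$ by \eqref{eq:nearcone}, and its boundary is $\partial e_F$. Thus Lemma~\ref{lem:split} applies.

(iii) Let $\Ib$ be generated by a monomial $m\ne1$ of width $w_0$ with support $s_1<\cdots<s_d$. Write $m=\prod_j m_j(s_j)$, where $m_j$ is a monomial in $c$ variables and $m_j(i)$ is its value on column $i$. Denote the variables of $\X_d$ by $y_{j,i}$, and let $\J\subseteq\X_d$ be generated by $\prod_jy_{j,s_j}$ in width $w_0$. The map $\X_d\to\X_c$ given by $y_{j,i}\mapsto m_j(i)$ extends $\J$ to $\Ib$.

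For $w\geqslant w_0$, put $n=w-w_0+1$. Then $\J(w)$ is generated by the monomials $\prod_jy_{j,s_j+p_j}$ with $0\leqslant p_1\leqslant\cdots\leqslant p_d<n$. Up to renaming variables, it is the Ferrers ideal of all $y_{1,i_1}\cdots y_{d,i_d}$ with $1\leqslant i_1<\cdots<i_d\leqslant n+d-1$. By \cite[Theorem 3.13]{NRe}, that ideal has a linear minimal resolution supported on its complex of boxes, which has dimension $n-1$. So (i) gives a width-wise minimal flat resolution $\Q_\bullet$ of $\X_d/\J$, of length $n$ in width $w$. The proof of Proposition~\ref{prop:rigid} respects the $\mathbb Z^d$-grading by rows. Hence $\Q'_\bullet=\X_c\otimes_{\X_d}\Q_\bullet$ is a graded complex with $H_0=\X_c/\Ib$, and its differentials vanish modulo $\mm$.

It remains to prove that $\Q'_\bullet(w)$ is acyclic. By \cite{BE}, it suffices that the ideal of minors of the expected size of its $i$-th differential has grade at least $i$. At a prime not containing $\Ib(w)$, the complex is split exact. So the radicals of these ideals of minors contain $\Ib(w)$. Any $w_0$ columns carry an image of $m$, so a prime containing $\Ib(w)$ contains variables from at least $n$ different columns. Thus $\Ib(w)$ has grade at least $n$, as required.
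\end{proof}

The ideals of \cite[Theorems 4.10 and 4.13]{FN1} have linear resolutions in every width, so the existence statements there are special cases of (i). The first of them is also a special case of (ii).

\section{An obstruction}\label{obstruction}

If $\M$ has a width-wise minimal flat resolution, then \eqref{eq:zigzag} connects $\K_\bullet(\M)$ to a complex with zero differential. This imposes a condition on commutative squares in $\OI$.

\begin{lem}\label{lem:obstruction}
Suppose $\M$ has a width-wise minimal flat resolution. Let $\eps_j\colon w\to w_j$ and $\eta_j\colon w_j\to w'$, for $j=1,2$, satisfy $\eta_1\eps_1=\eta_2\eps_2$. Let $z\in\K_i(\M)(w)$ be a cycle such that $\eps_1z$ and $\eps_2z$ are boundaries. Then there are $y_1,y_2$ with $\partial y_j=\eps_jz$ such that $\eta_1y_1-\eta_2y_2$ is a boundary.
\end{lem}

\begin{proof}
For any complex $\bC_\bullet$ of $\OI$-modules with homology $H_\bullet$, the rule $[z]\mapsto[\eta_1y_1-\eta_2y_2]$ defines a map
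\[
\theta\colon\ker\big(H_i(w)\to H_i(w_1)\oplus H_i(w_2)\big)\longrightarrow\frac{H_{i+1}(w')}{\eta_1H_{i+1}(w_1)+\eta_2H_{i+1}(w_2)} .
\]
It is well defined, since each $y_j$ is unique up to a cycle, and since for $z=\partial y$ we may take $y_j=\eps_jy$. It is natural in $\bC_\bullet$, and it vanishes if $\bC_\bullet$ has zero differential. By \eqref{eq:zigzag}, it vanishes for $\K_\bullet(\M)$. This is the assertion.
\end{proof}

If $\M$ is a monomial ideal or its quotient ring and $z$ is multihomogeneous, we may pass to components and take all elements in the lemma to be multihomogeneous.

For squarefree ideals the condition becomes topological. A squarefree monomial ideal $\Ib\subseteq\X_c$ corresponds to a sequence of Stanley--Reisner complexes $\Delta_w$ on the sets $[c]\times[w]$. A sequence of complexes arises in this way exactly when
\begin{equation}\label{eq:pullback}
\eps^*\Delta_{w'}:=\{F\subseteq[c]\times[w]\mid\eps(F)\in\Delta_{w'}\}\ \subseteq\ \Delta_w
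\qquad\text{for all }\eps\colon w\to w'.
\end{equation}
For $0\leqslant g<h\leqslant w$, we have $\iota_{h+1}\iota_g=\iota_g\iota_h$. Put $\Delta_w^g=\iota_g^*\Delta_{w+1}$ and $\Delta_w^{g,h}=(\iota_g\iota_h)^*\Delta_{w+2}$.

\begin{cor}\label{cor:MV}
Let $\Ib\subseteq\mm$ be a squarefree monomial ideal of $\X_c$ that has a width-wise minimal flat resolution. If $\Delta_w^g\cup\Delta_w^h=\Delta_w$ and $\Delta_w^g\cap\Delta_w^h=\Delta_w^{g,h}$, then the map
\[
\tH_j(\Delta_w^g)\oplus\tH_j(\Delta_w^h)\longrightarrow\tH_j(\Delta_w)
\]
is surjective for every $j$.
\end{cor}

\begin{proof}
Let $W=[c]\times[w]$ and $\eps\colon w\to w'$. The part of $\K_\bullet(\X_c/\Ib)(w')$ of squarefree multidegree $\eps(W)$ has the basis $e_{\eps(W\setminus F)}\otimes x_{\eps(F)}$, where $F\in\eps^*\Delta_{w'}$. Up to signs depending only on $F$, it is the reduced cochain complex of $\eps^*\Delta_{w'}$, and the structure maps are restrictions. So the square $\iota_{h+1}\iota_g=\iota_g\iota_h$ gives the exact Mayer--Vietoris sequence
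\[
0\to\widetilde C^\bullet(\Delta_w)\to\widetilde C^\bullet(\Delta_w^g)\oplus\widetilde C^\bullet(\Delta_w^h)\to\widetilde C^\bullet(\Delta_w^{g,h})\to0 .
\]
Let $z$ be a cocycle on $\Delta_w$ whose two restrictions are coboundaries. By Lemma~\ref{lem:obstruction}, they have primitives $y_1,y_2$ whose difference on $\Delta_w^{g,h}$ is a coboundary. After changing $y_1$ by a coboundary, the two primitives agree there. They then glue to a primitive of $z$. Thus restriction is injective on cohomology, and the claim follows by duality.
\end{proof}

The following examples show that the hypotheses of Theorem~\ref{thm:flat} cannot simply be dropped.

\begin{example}\label{ex:polygon}
Let $\Ib\subseteq\X_1$ be generated by $x_1x_3$ and $x_2x_4$ in width $4$. For $w\geqslant4$, the ideal $\Ib(w)$ is generated by all $x_ix_j$ with $j-i\geqslant2$ and $(i,j)\neq(1,w)$. So $\Delta_w$ is the $w$-gon. Opening gap $1$ removes the edge $\{1,2\}$, opening gap $2$ removes the edge $\{2,3\}$, and opening both removes both. The complexes $\Delta_w^1$ and $\Delta_w^2$ are paths, whereas $\tH_1(\Delta_w)\ne0$. By Corollary~\ref{cor:MV}, $\Ib$ has no width-wise minimal flat resolution.

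The argument works for every $w\geqslant4$, so discarding finitely many widths does not help. Thus one monomial cannot be replaced by two in Theorem~\ref{thm:flat}(iii). Since polygons have pure resolutions, ``linear'' cannot be replaced by ``pure'' in (i) either.
\end{example}

\begin{example}
Consider the two ideals of $\X_1$ generated by $x_1x_2$ in width $2$ together with $x_1$, respectively $x_2$, in width $3$. For $w\geqslant2$ their components are
\[
(x_1,\ldots,x_{w-2},\,x_{w-1}x_w)\qquad\text{and}\qquad(x_2,\ldots,x_{w-1},\,x_1x_w).
\]
These differ only by a permutation of the variables. The first ideal has a width-wise minimal flat resolution by Theorem~\ref{thm:flat}(ii). For the second, $\Delta_w$ consists of two points, while $\Delta_w^0$ and $\Delta_w^w$ are the single points and $\Delta_w^{0,w}=\{\emptyset\}$. By Corollary~\ref{cor:MV}, it has none.
\end{example}

It is noted in \cite[Remark 4.14]{FN1} that the complex-of-boxes argument breaks down for strongly stable ideals. We show that the conclusion fails as well.

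\begin{example}\label{ex:borel}
Write exponent vectors as strings of digits. Let $J\subseteq k[x_1,\ldots,x_6]$ be the smallest strongly stable ideal containing the monomials of degree $8$ with exponents
\[
\beta_1=300122,\qquad\beta_2=230021,\qquad\beta_3=132002,\qquad\beta_4=131210 .
\]
A monomial of degree $8$ lies in $J$ exactly when, for some $s$, all partial sums of its exponent vector are at least those of $\beta_s$. Let $\Ib$ be generated by $J$ in width $6$. A monomial of degree $8$ lies in $\Ib(w)$ exactly when deleting the $w-6$ leftmost zeros of its exponent vector gives a monomial of $J$.

Take $\alpha=2300122$. Let $\eps_1$ insert two columns before the last one, and let $\eps_2$ append one column. Then $\eps_1\alpha=230012002$ and $\eps_2\alpha=23001220$. Performing both insertions completes a commutative square. We label the vertices of all four complexes $\Gamma$ by the columns $1,2,5,6,7$ of $\alpha$. The complexes have dimension at most one, since $\alpha$ has degree $10$. By $\beta_1$ and $\beta_2$, they all contain the vertex $1$ and the edge $\{5,7\}$.

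To decide whether $\{1,j\}$ is an edge, we lower the entries labelled $1$ and $j$ and delete the leftmost zeros:
\[
\begin{array}{c|cccc}
 & j=2&j=5&j=6&j=7\\ \hline
\eps_1\alpha&121202&132002&131102&131201\\
\eps_2\alpha&121220&130220&131120&131210
\end{array}
\]
The only entries in $J$ are $132002=\beta_3$ and $131210=\beta_4$. So the only edge at the vertex $1$ is $\{1,5\}$ in $\Gamma_{\eps_1\alpha}$, and $\{1,7\}$ in $\Gamma_{\eps_2\alpha}$. The cycle $z=[1]-[7]$ therefore bounds in both complexes. Every bounding chain $y_1$ in the first involves $\{1,5\}$, and no bounding chain $y_2$ in the second does. Hence $y_1-y_2$ is a nonzero $1$-chain in a graph, and so it is not a boundary. By Lemma~\ref{lem:obstruction}, $\Ib$ has no width-wise minimal flat resolution.
\end{example}

\section{Undecidability}\label{undecidable}

Condition \eqref{eq:pullback} allows a face to require that two columns be adjacent, or that a column be the first or the last. This is enough to simulate a computation.

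\begin{defn}
A \emph{counter program} $P$ with $d$ counters has a finite set of states. Each state is either \emph{terminal} or carries an instruction $(t,\delta,q',q'')$. Here $t\in[d]$ is the \emph{active counter}, $\delta\in\{-1,0,1\}$, and $q',q''$ are states.

A \emph{configuration of width $w$} is a tuple $(q;i_1,\ldots,i_d)$, where $q$ is a state and all $i_t\in[w]$. It is \emph{live} if $q$ is not terminal, and then it has a \emph{successor}:
\begin{itemize}
\item If $i_t+\delta\in[w]$, replace $i_t$ by $i_t+\delta$ and $q$ by $q'$.
\item Otherwise the step \emph{fails}. Keep the counters and replace $q$ by $q''$.
\end{itemize}
In both cases, a step with $\delta\ne0$ is said to \emph{use gap} $\min(i_t,i_t+\delta)$. Steps with $\delta=0$ are \emph{idle} and use no gap.

Given an initial state $q_0$ and a terminal state $q_+$, let $S(P)$ be the set of all $w\geqslant2$ such that the run from $(q_0;1,\ldots,1)$ in width $w$ reaches $q_+$.
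\end{defn}

We first express acceptance in terms of periodic orbits of the successor map.

\begin{lem}\label{lem:normal}
From $P$ one can compute a counter program $P'$, with some number $d\geqslant2$ of counters, that has the following properties.
\begin{enumerate}
\item[(i)] In width $w\geqslant2$, there is exactly one periodic orbit if $w\in S(P)$, and none otherwise. This orbit has length at least three, and it contains a step using gap $1$ and a step using gap $w$.
\item[(ii)] The states are elements of $L^d$ for a finite set $L$. A step with active counter $t$ changes the $t$-th entry of the state and no other.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $P$ has $n$ states and $e$ counters. An accepting run repeats no configuration, so it has fewer than $nw^e<w^{n+e}$ steps. Add $n+e$ counters and regard them as the digits of a clock in base $w$, with the value $1$ representing the digit zero.

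After each step of $P$, insert a routine that advances the clock. It tries to raise the lowest digit. If this fails, it lowers that digit until lowering fails, and then passes to the next digit. If the highest digit cannot be raised, it enters a new terminal state. We use a separate copy of the routine for each state of $P$ to which it must return.

Next, make $q_+$ the start of a reset routine. This routine raises the first counter until raising fails, then lowers each counter in turn until lowering fails, and finally enters $q_0$. Every pass from $q_+$ through this routine uses the gaps $w$ and $1$.

Both routines are left after finitely many steps, from any configuration. So a periodic orbit visits states of $P$. Between two consecutive visits, the clock increases unless a reset occurs. Thus a periodic orbit passes through $q_+$ and then through $(q_0;1,\ldots,1)$. From there it follows the run of $P$, which must therefore be accepting. Conversely, an accepting run ends before the clock overflows, so it lies on a periodic orbit.

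It remains to arrange (ii). By inserting idle steps, we may assume that no instruction leads from a state to itself. Let $L$ consist of the states and of one new symbol for each of the two outcomes of each instruction. Replace each state $q$ by $(q,\ldots,q)$. Consider an outcome $\omega$ of the instruction at $q$, with active counter $t$ and target $r$. Let this outcome now change only the $t$-th entry, from $q$ to $\omega$. Follow it by idle steps that change the other entries from $q$ to $r$ one at a time, and then change the $t$-th entry from $\omega$ to $r$. The active counter of each idle step is the entry being changed. All intermediate states contain $\omega$, so different outcomes do not interfere. Each old step has become $d+1\geqslant3$ steps, and periodic orbits correspond bijectively.
\end{proof}

\begin{thm}\label{thm:machine}
Let $P$ be a counter program, and let $\chi$ be the indicator function of $S(P)$. From $P$ one can compute integers $c,d$ and finitely many squarefree monomials generating an ideal $\Ib\subseteq\X_c$ such that, over every field, the following hold.
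\begin{enumerate}
\item[(i)] For all $w\geqslant2$,
\[
\reg\X_c(w)/\Ib(w)=d+\chi(w),\qquad \pd\X_c(w)/\Ib(w)=cw-d-1+\chi(w).
\]
\item[(ii)] $\Ib$ has a width-wise minimal flat resolution if and only if $S(P)$ is empty.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P'$, $d$ and $L$ from Lemma~\ref{lem:normal}. Index the rows by $\{0\}\sqcup([d]\times L)$, so that $c=d|L|+1$. Let $v$ be the vertex in row $0$ and column $1$. Identify a configuration $(q;i_1,\ldots,i_d)$ of $P'$, where $q=(q_1,\ldots,q_d)$, with the set of $d$ vertices
\[
\big\{((t,q_t),\,i_t)\mid t\in[d]\big\}.
\]
We call $t$ the \emph{color} of the rows $(t,\ell)$. Whether a set is a live configuration depends only on the rows of its vertices. By Lemma~\ref{lem:normal}(ii), a live configuration $\tau$ and its successor $\tau'$ differ in exactly one vertex.

For $w\leqslant1$, let $\Delta_w$ be the full simplex. For $w\geqslant2$, let $\Delta_w$ consist of
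\begin{enumerate}
\item[(a)] all sets of at most $d$ vertices;
\item[(b)] the sets $\{v\}\cup\tau$, where $|\tau|=d$, $v\notin\tau$, and $\tau$ is not a live configuration;
\item[(c)] the sets $\tau\cup\tau'$, where $\tau$ is a live configuration with successor $\tau'$.
\end{enumerate}
This is a simplicial complex of dimension $d$. The only configurations contained in a face of type (c) are $\tau$ and $\tau'$, since its other facets repeat a color. As there is no orbit of length two, such a face determines $\tau$.

\emph{The complexes define an ideal.}
Let $\eps\colon w\to w'$ with $w\geqslant2$. If $\eps(i)$ and $\eps(i')$ are adjacent, then so are $i$ and $i'$. If $\eps(i)=1$ then $i=1$, and if $\eps(i)=w'$ then $i=w$. Hence, if $\eps(F)$ is a face of type (a), (b) or (c), then $F$ is a face of the same type. This proves \eqref{eq:pullback}, so the $\Delta_w$ define an ideal $\Ib$.

A minimal nonface $F$ of $\Delta_w$ has at most $d+2$ vertices. Keep the columns of $F$, together with one column from each maximal interval of $[w]$ that avoids them. This leaves between $2$ and $2d+5$ columns. It does not change which columns of $F$ are adjacent, first or last, so $F$ remains a nonface. Thus $\Ib$ is generated in widths at most $2d+5$, and its generators can be listed.

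\emph{Homology.}
Let $w\geqslant2$. The star $\Sigma$ of $v$ is a cone, so $\tH_\bullet(\Delta_w)=H_\bullet(\Delta_w,\Sigma)$. The faces outside $\Sigma$ are the live configurations, in dimension $d-1$, and the faces of type (c), in dimension $d$. Orient faces by ordering their vertices by color. The relative boundary of $\tau\cup\tau'$ is then $\pm(\tau'-\tau)$, where $\tau'$ is read as zero if it is not live.

So the relative chain complex is the map $\varphi-1\colon N\to N$. Here $N$ is the vector space with the live configurations as basis, and $\varphi$ is induced by the successor map. A vector fixed by $\varphi$ lies in the image of every power of $\varphi$, and so it is supported on periodic configurations. Hence the sums over periodic orbits form a basis of the kernel. The cokernel has the same dimension. By Lemma~\ref{lem:normal}(i),
\begin{equation}\label{eq:homology}
\dim_k\tH_d(\Delta_w)=\dim_k\tH_{d-1}(\Delta_w)=\chi(w).
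\end{equation}
If $\chi(w)=1$, the nonzero $d$-cycle of $\Delta_w$, which is unique up to a scalar, involves the face $\tau\cup\tau'$ for every $\tau$ on the periodic orbit.

\emph{Proof of \textup{(i)}.}
Let $W$ be a nonempty set of vertices. By (a), the complex $\Delta_w|_W$ can have reduced homology only in degrees $d-1$ and $d$. Moreover, $\tH_d(\Delta_w|_W)$ embeds in $\tH_d(\Delta_w)$. The ideal $\Ib(w)$ is nonzero because $cw\geqslant d+2$.

If $\chi(w)=1$, then \eqref{eq:hochster} and \eqref{eq:homology} give regularity $d+1$ and projective dimension $cw-d$. Both are attained by the full vertex set.

If $\chi(w)=0$, then the only nonempty sets $W$ that contribute to \eqref{eq:hochster} are proper subsets, and they contribute through $\tH_{d-1}$. So $\Ib(w)$ has a $(d+1)$-linear resolution, and the quotient has regularity $d$ and projective dimension at most $cw-d-1$. Equality holds because this number is the codimension.

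\emph{Proof of \textup{(ii)}.}
If $S(P)$ is empty, then every nonzero $\Ib(w)$ has a $(d+1)$-linear resolution, and Theorem~\ref{thm:flat}(i) applies.

Suppose $w\in S(P)$, and consider the gaps $1$ and $w$. Opening either or both of them fixes column $1$, so it retains all faces of types (a) and (b). A face of type (c) is lost exactly when its step uses an opened gap. Each step uses at most one gap. Therefore
\[
\Delta_w^1\cup\Delta_w^w=\Delta_w\qquad\text{and}\qquad\Delta_w^1\cap\Delta_w^w=\Delta_w^{1,w}.
\]
The periodic orbit uses both gaps, so the nonzero $d$-cycle of $\Delta_w$ lies in neither subcomplex. Hence $\tH_d(\Delta_w^1)=\tH_d(\Delta_w^w)=0$, while $\tH_d(\Delta_w)\ne0$. By Corollary~\ref{cor:MV}, $\Ib$ has no width-wise minimal flat resolution.
\end{proof}

\begin{cor}\label{cor:undecidable}
Fix a field $k$. There is no algorithm that, given $c$ and finitely many squarefree monomials of $\X_c$, decides whether the ideal they generate has a width-wise minimal flat resolution.
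\end{cor}

\begin{proof}
Consider machines with two counters that take values in $\mathbb N$ and can be incremented, decremented and tested for zero. It is undecidable whether such a machine halts when started with both counters zero \cite[Chapter 14]{Mi}. Simulate the machine by a counter program $P$ that stores the value $n$ as $n+1$. Let halting lead to $q_+$, and let a failed increment lead to a different terminal state. If the machine halts, then $S(P)$ contains all large $w$. Otherwise $S(P)$ is empty. Now apply Theorem~\ref{thm:machine}(ii).
\end{proof}

The components of an ideal of $\X_c$ form an $\mathrm{Inc}$-invariant chain in the sense of \cite{LNNR1,LNNR2}. So Theorem~\ref{thm:machine}(i) also bears on the conjectures mentioned in the introduction.

\begin{cor}\label{cor:LNNR}
Over every field there is an $\mathrm{Inc}$-invariant chain of squarefree monomial ideals whose regularity and projective dimension are not eventually linear, or even eventually quasi-polynomial. In particular, \cite[Conjecture 1.1]{LNNR1} and \cite[Conjecture 1.3]{LNNR2} are false.
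\end{cor}

\begin{proof}
Trial division by repeated subtraction needs only a fixed number of counters, all bounded by $w$. So there is a counter program $P$ for which $S(P)$ is the set of primes. The indicator function of this set is bounded and not eventually periodic. Apply Theorem~\ref{thm:machine}(i).
\end{proof}

To refute linearity alone, a much smaller example suffices.

\begin{example}\label{ex:zigzag}
Denote the variables of $\X_2$ by $x_i$ and $y_i$. For $w\leqslant3$, let $\Delta_w$ be the full simplex. For $w\geqslant4$, let $\Delta_w$ be the graph with the edges
\[
\{x_i,y_{i+1}\},\quad\{y_i,x_{i+1}\}\quad(1\leqslant i<w),\qquad\text{and}\qquad\{x_1,x_w\}.
\]
Condition \eqref{eq:pullback} holds as before. For $w\geqslant4$ the graph has no triangles, so the resulting ideal $\Ib$ is generated by squarefree quadrics. If $w$ is even, then $\Delta_w$ is a path. If $w$ is odd, it is the disjoint union of a $w$-gon and a path. By \eqref{eq:hochster}, for $w\geqslant4$,
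\[
\big(\reg\X_2(w)/\Ib(w),\ \pd\X_2(w)/\Ib(w)\big)=
\begin{cases}
(1,\ 2w-2)&\text{if $w$ is even},\\
(2,\ 2w-1)&\text{if $w$ is odd}.
\end{cases}
\]
\end{example}

\begin{rk}
The number of rows is part of the input in Corollary~\ref{cor:undecidable}. We do not know whether the problem is decidable for monomial ideals of $\X_1$. Likewise, the chains in Corollary~\ref{cor:LNNR} and Example~\ref{ex:zigzag} have at least two rows, are not symmetric, and are not obtained by truncating a single ideal in infinitely many variables. They do not settle the conjectures of \cite{LNNR1,LNNR2} under any of these additional hypotheses.
\end{rk}

\end{document}
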